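# Gyrotropic frequency of a chiral skyrmion in an ultrathin circular dot beyond the rigid approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the gyrotropic frequency of a Néel or Bloch skyrmion in an ultrathin circular dot with a free edge. The calculation starts from the linearized Landau–Lifshitz equation and assumes no form for the skyrmion or the mode. For finite dots the frequency is enclosed between two explicit integrals of the static profile. For large dots we prove its asymptotic dependence on the dot radius $R$, including the prefactors. It decays as $R^{1/2}e^{-R/\Delta}$ below the critical Dzyaloshinskii–Moriya constant, where $\Delta$ is the wall width, as $R^{-2}$ at the critical value, and as $R^{-1/2}$ above it. Among the modes with azimuthal index $\pm1$, exactly one softens below the critical value, and exactly two soften at and above it.

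## I. Introduction

Magnetic skyrmions are topological solitons that can be stabilized by the Dzyaloshinskii–Moriya interaction (DMI) [1]. They have been observed at room temperature in ultrathin multilayer dots [2]. A skyrmion displaced from the center of a dot circles around it. The frequency $\omega_G$ of this gyrotropic mode measures the confining force and sets the operating range of skyrmion oscillators.

Guslienko and Gareeva [3] calculated $\omega_G$ from the Thiele equation by shifting a Belavin–Polyakov profile rigidly. They found a single gyrotropic mode and, for DMI-stabilized skyrmions, a frequency decreasing roughly as $1/R$. Their profile has an algebraic tail, whereas perpendicular anisotropy makes the true tail exponential. It also lacks the tilt of the magnetization that the DMI imposes at a free edge [4].

The spin excitation spectra of dots were later computed numerically [5]. An exponential repulsion between a skyrmion and a straight edge was obtained from the overlap of the two textures [6]. Recently Valkov et al. [7] calculated the frequency and its nonlinear shift by combining a skyrmion ansatz with an edge wall and minimizing numerically over two shape parameters. Makhfudz et al. [8] derived the inertia and the two rotating modes of a magnetic bubble from a domain wall model. For infinite films, Kravchuk et al. [9] analyzed the eigenmodes, and Komineas et al. [10] expanded the profile of a large skyrmion.

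Rigorous results concern mostly statics. They include stability and uniqueness in the whole plane [11–13] and existence in domains with a pinned edge [14]. To our knowledge, no expression for $\omega_G$ in a dot has been derived with a controlled error.

In this article we derive such expressions in the ultrathin limit used in Ref. [3]. We obtain two-sided bounds on $\omega_G$ at finite radius. We then find its exact large-radius behavior for DMI constants below, at and above the critical value.

## II. Theory

**Equilibrium state.** In an ultrathin dot the magnetostatic energy only renormalizes the uniaxial anisotropy constant $K_u$. The energy density of the unit magnetization $\mathbf m$ is

$$w=A(\nabla\mathbf m)^2+D\,[m_z\nabla\!\cdot\mathbf m-\mathbf m\cdot\nabla m_z]+K_e(1-m_z^2),\qquad K_e=K_u-2\pi M_s^2>0.\tag{1}$$

A rotation of $\mathbf m$ by $90^\circ$ about the dot axis turns the interfacial DMI into the bulk one, so all results also hold for Bloch skyrmions. We measure lengths in units of $\Delta=\sqrt{A/K_e}$ and frequencies in units of $\omega_0=2\gamma K_e/M_s$. We put $\kappa=D/(2\sqrt{AK_e})$ and assume $0<\kappa<1$. The wall energy vanishes at the critical constant $D_c$, which corresponds to $\kappa=2/\pi$.

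For $\mathbf m=s\,\mathbf e_r+c\,\mathbf e_z$, with $s=\sin\theta(r)$ and $c=\cos\theta(r)$, the equilibrium conditions are [4]

$$\theta''+\frac{\theta'}r-\Big(1+\frac1{r^2}\Big)sc+\frac{2\kappa s^2}r=0,\qquad \theta(0)=\pi,\qquad\theta'(R)=-\kappa.\tag{2}$$

A *skyrmion state* is a regular solution with $\nu=-\theta'>0$ and $\theta(R)=-\alpha$, where the edge tilt satisfies $0<\alpha<\pi/2$. The skyrmion radius $R_c$ is defined by $\theta(R_c)=\pi/2$. We denote the zero of $\theta$ by $r_0$ and put $\tau=\nu(r_0)$.

We introduce

$$\begin{gathered}a=\nu+\frac sr,\qquad b=\nu-\frac sr,\qquad f=\frac{2\kappa s^2}r-sc,\qquad h=ab-s^2,\\ p=\kappa\Big(\nu+\frac{sc}r\Big)-\frac h2,\qquad z=\tan\frac\theta2,\qquad y=\frac{r\nu}s.\end{gathered}\tag{3}$$

Differentiating and using Eq. (2) gives

$$a'=f-\frac{(1+c)a}r,\qquad b'=f-\frac{(1-c)b}r,\qquad (r^2p)'=rs^2+\kappa r^2f,\tag{4}$$

$$(r^2h)'=2rs^2(2\kappa\nu-1),\qquad (rh)'=\frac{s^2}{r^2}-(\nu-s)^2+2s\nu(2\kappa s-1),\tag{5}$$

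$$(rz)'=-\frac{rb}{1+c},\qquad \Big(\frac zr\Big)'=-\frac a{r(1+c)},\qquad y'=\frac cr(y^2-1-r^2)+2\kappa s.\tag{6}$$

Both $f$ and $(r^2p)'=rs[(1+2\kappa^2)s-\kappa rc]$ are positive on $(0,R_c]$ and on $(r_0,R]$. Each changes sign once on $(R_c,r_0)$, where $\tan\theta/r$ decreases. Hence $b$, multiplied by its integrating factor, starts from zero, rises, and then falls to a positive value at $r_0$, where $b=\tau$. It follows that $a>b>0$ on $(0,r_0)$. Beyond $r_0$ the source $f>0$ keeps $a$ and $b$ positive. So far the boundary condition at $R$ has not been used.

On $(r_0,R]$ we have $s^2\ge1-c$, so $b'>0$ wherever $b\le2\kappa$. Since $b(R)=2\kappa-a(R)<2\kappa$, going inward gives $\tau<2\kappa$. Thus $p(r_0)=\tau(\kappa-\tau/2)>0$, and the argument used for $b$ applies to $r^2p$. Every skyrmion state therefore satisfies

$$a>0,\quad b>0,\quad p>0\quad\text{on }(0,R],\qquad b'(R)>0.\tag{7}$$

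**Eigenmodes.** For $\delta\mathbf m=m_1\mathbf e_\theta+m_2\mathbf e_\phi$ the second variation of the energy is the integral over the dot of

$$|\nabla m_1|^2+|\nabla m_2|^2+Um_1^2+(U+2p)m_2^2+W(m_1\partial_\phi m_2-m_2\partial_\phi m_1),\tag{8}$$

where $U=(c^2-s^2)(1+r^{-2})-4\kappa sc/r$ and $W=2c/r^2-2\kappa s/r$. There is no boundary term.

We consider the modes with azimuthal index $\pm1$, which are those excited by a uniform in-plane field. We write them as $m_1+im_2=F_+e^{i(\phi+\omega t)}+F_-e^{-i(\phi+\omega t)}$. The linearized Landau–Lifshitz equation becomes (compare Ref. [9])

$$-\frac1r(rF_\pm')'+\Big(\frac1{r^2}+U+p\pm W\Big)F_\pm-pF_\mp=\pm\omega F_\pm,\qquad F_\pm'(R)=0.\tag{9}$$

The translation $-\partial_x\mathbf m$ corresponds to $(F_+,F_-)=(a,b)$. It solves the differential equations with $\omega=0$, but does not satisfy the boundary condition. We factor it out, as was done for Ginzburg–Landau vortices [15] and, in other variables, for skyrmions in the plane [11].

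Put $F_+=a\xi$, $F_-=b\eta$ and $X=(\xi,\eta)$. After integration by parts, Eq. (9) is the stationarity condition of $H-\omega N$, where

$$\begin{gathered}H=H_a+H_b+\int_0^Rk(\xi-\eta)^2dr,\qquad N=\int_0^R(u\xi^2-v\eta^2)\,dr,\\ H_a=\int_0^Ru\xi'^2dr+\beta_a\xi(R)^2,\qquad H_b=\int_0^Rv\eta'^2dr+\beta_b\eta(R)^2.\end{gathered}\tag{10}$$

Here $u=ra^2$, $v=rb^2$, $k=rpab$, $\beta_a=Ra(R)a'(R)$ and $\beta_b=Rb(R)b'(R)$. Note that $u-v=4c'$. No term arises at $r=0$, because amplitudes vanishing near the origin are dense among those of finite energy.

By Eq. (7), all coefficients in $H$ are positive except possibly $\beta_a$. The condition $\beta_a>0$ reads

$$R\sin\alpha\cos\alpha+2\kappa\sin^2\alpha>(1+\cos\alpha)\Big(\kappa-\frac{\sin\alpha}R\Big).\tag{11}$$

It holds whenever $R\sin2\alpha\ge4\kappa$, and we show below that it is automatic in large dots. We assume it from now on.

Then $H$ is positive definite, and the numbers $1/\omega$ are the eigenvalues of the compact self-adjoint operator that represents $N$ in the scalar product $H$. All frequencies are real, and the lowest positive one is

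$$\omega_G=\min_{N>0}H/N.\tag{12}$$

Passing to $(|\xi|,|\eta|)$ preserves $N$ and lowers $H$ unless $\xi\eta\ge0$. By the strong maximum principle, the two components of a minimizer therefore have the same strict sign, and $\omega_G$ is simple. This nodeless mode displaces every ring of the texture in the same direction. It is the gyrotropic mode, and it rotates clockwise for our core polarity $m_z(0)=-1$.

**Bounds at finite radius.** Define

$$\rho_a(r)=\frac1{\beta_a}+\int_r^R\frac{dr'}u,\qquad \rho_b(r)=\frac1{\beta_b}+\int_r^R\frac{dr'}v.\tag{13}$$

The Cauchy–Schwarz inequality gives $\xi(r)^2\le\rho_a(r)H_a$ and $\eta(r)^2\le\rho_b(r)H_b$. As a trial pair $X_*$ we take $\xi_*=\min\{1,\rho_a/\rho_a(R_c)\}$ and $\eta_*=\min\{1,\rho_b/\rho_b(R_c)\}$. The bilinear form of $H_a$ satisfies $H_a(\xi_*,\xi)=\xi(R_c)/\rho_a(R_c)$, and likewise for $H_b$. Hence

$$H_*=\frac1{\rho_a(R_c)}+\frac1{\rho_b(R_c)}+\int_0^Rk(\xi_*-\eta_*)^2dr,\qquad N_*=\int_0^R(u\xi_*^2-v\eta_*^2)\,dr.$$

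For the opposite bound, let $j=v$ for $r<R_c$ and $j=u$ for $r>R_c$. The integrand of $N$ equals $j(\xi^2-\eta^2)+4c'\xi^2$ for $r<R_c$ and $j(\xi^2-\eta^2)+4c'\eta^2$ for $r>R_c$. Beyond $r_0$ we have $c'<0$. Since $\xi^2-\eta^2\le2\xi(\xi-\eta)$, for $\omega>0$

$$k(\xi-\eta)^2-\omega j(\xi^2-\eta^2)\ge-\omega^2j^2\xi^2/k.$$

Consequently $H-\omega N\ge(1-\omega T_a-\omega^2P)H_a+(1-\omega T_b)H_b$, where

$$T_a=4\int_0^{R_c}c'\rho_a\,dr,\qquad T_b=4\int_{R_c}^{r_0}c'\rho_b\,dr,\qquad P=\int_0^R\frac{j^2\rho_a}k\,dr.$$

For the gyrotropic mode $H-\omega_GN=0$, so one of the two brackets is nonpositive. We obtain

$$\frac{N_*}{H_*}\le\frac1{\omega_G}\le\max\Big\{T_b,\ \tfrac12\Big(T_a+\sqrt{T_a^2+4P}\Big)\Big\}.\tag{14}$$

**Skyrmion states of large dots.** We now let $R\to\infty$ while $\kappa$ tends to a limit $\kappa_\infty\in(0,1)$. This includes fixed $\kappa$ as well as any approach to the critical point. It suffices to prove each statement along subsequences. The constants $C$, and those implied by $O$ and by the two-sided estimate $\asymp$, are independent of $r$ and $R$. The sign $\sim$ means that the ratio tends to one.

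As long as $\theta$ decreases and stays above $-\pi/2$, Eq. (5) gives $h\le3\pi/r$. Around any point receding to infinity, the profile therefore converges locally to a bounded monotone solution of $\theta''=sc$, defined at least on a left half-line. Such a solution is either constant or a piece of a plane wall, $\nu=|s|$. At the edge of a skyrmion state this gives, for fixed $x\le0$,

$$z(R+x)\to-z_ee^x,\qquad \sin\alpha\to\kappa_\infty,\qquad z_e=\frac{\kappa_\infty}{1+\sqrt{1-\kappa_\infty^2}}.\tag{15}$$

Thus Eq. (11) holds and $\beta_a\asymp\beta_b\asymp R$.

Next consider the regular solution with initial slope $\nu(0)=\lambda$. While $\theta\ge\pi/2$ we have $f>0$ and hence $b>0$. Then $rz$ decreases from $2/\lambda$, so $R_c\le2/\lambda$. The function $d=b-\kappa(1+c)$ vanishes at the origin and obeys $d'=-(1-c)d/r-s(c+\kappa b)$. Hence $|d|\le3(e^r-1)$.

There is thus an $r_1$, independent of $\lambda$, such that $b\ge\kappa(1+c)/2$ whenever $r\le r_1$ and $c\ge0$. There $(rz)'\le-\kappa r/2$. For large $\lambda$, either $\theta$ reaches $-\pi/2$ before $r_1$, or $z/r\le-\kappa/8$ at $r_1$. Since $z/r$ continues to decrease, $\theta$ reaches $-\pi/2$ by $r=8/\kappa$ in both cases. In particular, $\lambda$ is bounded for skyrmion states of large dots.

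This also proves that such states exist. The slopes for which $\nu>0$ up to a first zero $r_0$ of $\theta$ form an open set containing all large $\lambda$. For these slopes $a,b>0$ up to the point $r_2$ where $\theta=-\pi/2$, which is finite because $z/r$ decreases. At the lower end of the unbounded component of this set, $r_0\to\infty$. Otherwise the limiting solution, which has $\nu\ge s/r$, would belong to the set.

Hence for large $R$ there is an interval of slopes with $r_0<R<r_2$ inside, $r_0=R$ at one end and $r_2=R$ at the other. At the first end $\nu(R)^2\le3\pi/R$. At the second end $\nu(R)\to1$, by the wall limit around the point where $\theta=-\pi/4$. Some intermediate slope gives $\nu(R)=\kappa$.

For an arbitrary sequence of skyrmion states two cases remain. We write $x=r-R_c$ and $S=\operatorname{sech}x$.

*Case A: $\lambda$ has a positive limit.* The limiting profile is monotone and has $\nu\ge|s|/r$, so it decreases strictly from $\pi$ to $0$ on $(0,\infty)$. Such a solution exists if and only if $\kappa_\infty<2/\pi$, and it is unique (Ref. [12], Theorems 2.2 and 2.3, where $\bar\kappa=2\kappa$). It is the skyrmion of the infinite film. Its $a$, $b$ and $p$ are nonnegative, and the rise-and-fall argument leading to Eq. (7) makes them positive.

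*Case B: $\lambda\to0$.* Now $R_c\to\infty$. The wall limit around the point where $\theta=3\pi/4$ gives $s,a,b\to S$ and $p\to\kappa_\infty S$, locally uniformly in $x$. Equation (30) below shows that $\kappa_\infty\ge2/\pi$.

The value of $\kappa_\infty$ therefore decides which case occurs. In both, $r_0-R_c\to\infty$ and $R-r_0\to\infty$.

**Estimates of the profile.** For small $\epsilon$, these limits provide a fixed $L>1/\epsilon$ such that $|\theta|<\epsilon$ on $[R_c+L,R-L]$. There $\Theta=\sqrt r\,\theta$ obeys $\Theta''=(1+q)\Theta$ with $q=3/(4r^2)+O(|\theta|)$. Since $\Theta(r_0)=0$ and $1+q>1/4$, we have $|\Theta'|\ge|\Theta|/2$. Hence $|\theta|\le4\nu$ and $\int|q|\,dr=O(\epsilon)$. Gronwall's inequality, started at $r_0$, now gives

$$|\theta|\le CE,\qquad \nu\asymp a\asymp b\asymp p\asymp E,\qquad E=\tau\sqrt{r_0/r}\;e^{|r-r_0|}.\tag{16}$$

The positive limits on the two end intervals of length $L$ extend this to all of $[R_c,R]$, with $E(R_c)\asymp E(R)\asymp1$.

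The linear part of Eq. (2) is the modified Bessel equation. Its Cauchy kernel is $O(\sqrt{r'/r}\,e^{|r-r'|})$, and the nonlinear terms are $O(E^2)$. Variation of constants from $r_0$ yields, on $[R_c,R]$,

$$\begin{aligned}\theta&=B_KK_1-B_II_1+O(E^2),\\ a&=B_KK_2+B_II_2+O(E^2),\\ b&=B_KK_0+B_II_0+O(E^2),\end{aligned}\tag{17}$$

where $B_K=\tau r_0I_1(r_0)$ and $B_I=\tau r_0K_1(r_0)$. These are the amplitudes of the skyrmion tail and the edge tail. We define

$$\Omega=\tfrac14B_KB_I\sim\tfrac18r_0\tau^2,\qquad \delta=\sqrt{\Omega/R_c}.\tag{18}$$

The bound on $h$ shows that $\Omega\le C$. Equation (16) and its end values give

$$u\asymp v\asymp\Omega e^{2|r-r_0|},\qquad E\le C\delta e^{|r-r_0|},\qquad \Omega\asymp R_ce^{-2(r_0-R_c)}\asymp Re^{-2(R-r_0)}.\tag{19}$$

It follows that $\delta\to0$, $R-R_c=O(|\ln\delta|)$ and $\Omega\asymp\sqrt{RR_c}\,e^{-(R-R_c)}$.

In the core, where $c\le-1/2$, Eq. (6) shows that $y$ cannot leave the strip $(1+r)/3<y<3(1+r)$. Thus $s'/s\asymp(1+r)/r$ and $s'/s\ge1/6$. Moreover $s/r\le2/(rz)\le2/R_c$. By Eq. (4), both $(r^2b)'$ and $(r^2p)'$ are then $\asymp r^2s\asymp[r^3s/(1+r)]'$. Integrating, and using the limiting profile where $-1/2\le c\le0$, we find

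$$a\asymp\nu\asymp\frac{1+r}r\,s,\qquad b\asymp p\asymp\frac r{1+r}\,s\qquad(r\le R_c).\tag{20}$$

The same estimates and Eq. (16) give

$$s+R_c\,s/r\le Ce^{-|x|/12}\qquad(r\le r_0),\tag{21}$$

where for $r<R_c/2$ we used that $1/(rz)$ increases. Finally, $\int_0^rs\nu\,dr=1+c\le s^2$ for $r\le R_c$. Hence $\int_0^ru\le Cu(r)$ and $\int_0^rv\le Cv(r)$ there.

**Frequency below the critical DMI.** The Wronskian of the Bessel functions gives

$$\int\frac{dr}{r(B_KK_n+B_II_n)^2}=\frac1{4\Omega}\,\frac{B_II_n}{B_KK_n+B_II_n}.$$

The last fraction runs from $O(\delta^2)$ at $R_c$ to $1-O(\delta^2)$ at $R$. The remainders in Eq. (17) contribute $O(\int E/u\,dr)=O(\delta/\Omega)$ to Eq. (13), and $1/\beta_{a,b}=O(\delta^2/\Omega)$. Therefore

$$\rho_a(R_c),\ \rho_b(R_c)=\frac{1+O(\delta)}{4\Omega}.\tag{22}$$

By Eq. (19), $\xi_*$ and $\eta_*$ differ from the indicator function of $r<r_0$ by $O(e^{-2|r-r_0|})$. Since $k\asymp Eu$, we get $\int k(\xi_*-\eta_*)^2dr=O(\delta\Omega)$. Using $\int_0^{r_0}4c'dr=8$, we obtain

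$$H_*=8\Omega\,[1+O(\delta)],\qquad N_*=8+O(\Omega|\ln\delta|).\tag{23}$$

In case A we have $T_a=4\rho_a(R_c)+O(1)$ and $T_b\le4\rho_b(R_c)$. Also $P=O(1/\Omega)$. Indeed, $j^2/k$ is bounded in the core and is $O(rE)$ outside it, while $\rho_a\le Ce^{-2(r-r_0)}/\Omega$ beyond $r_0$. Both sides of Eq. (14) thus equal $[1+O(\delta)]/\Omega$, so

$$\omega_G=\tfrac14\,\tau^2r_0^2\,I_1(r_0)K_1(r_0)\,\big[1+O(R^{1/4}e^{-R/2})\big]\qquad(\kappa_\infty<2/\pi).\tag{24}$$

**Inertia and the number of soft modes.** Let $\|X\|^2=\int(u\xi^2+v\eta^2)\,dr$. The estimates above give $\|X_*\|^2\le CR_c$.

Set $\hat u=\int_0^ru$ for $r<R_c$ and $\hat u=\int_{r_0}^ru$ for $r>R_c$. Then $|\hat u|\le Cu$ and $\hat u(R)\le C\beta_a$. If $\xi(R_c)=0$, the identity $\int u\xi^2=\hat u(R)\xi(R)^2-2\int\hat u\xi\xi'$ gives $\int u\xi^2\le CH_a$. The same holds for $\eta$.

Now write $X=\ell X_*+Y$, where $Y=(\xi,\eta)$ satisfies $\xi(R_c)=-\eta(R_c)$. On $[R_c,R_c+1]$ we have $u\asymp v\asymp k\asymp R_c$, so $R_c\,\xi(R_c)^2\le CH[Y]$. Applying the previous inequality to $\xi-\xi(R_c)\xi_*$ and $\eta-\eta(R_c)\eta_*$ gives

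$$|N[Y]|\le\|Y\|^2\le CH[Y].\tag{25}$$

The mixed term of $H$ is

$$H(X_*,Y)=\xi(R_c)\Big[\frac1{\rho_a(R_c)}-\frac1{\rho_b(R_c)}\Big]+\int k(\xi_*-\eta_*)(\xi-\eta)\,dr=O\big(\sqrt{\delta H_*H[Y]}\big).$$

Hence $H[X]=[1+O(\sqrt\delta)]\,(\ell^2H_*+H[Y])$, while $N[X]=\ell^2N_*+2\ell N(X_*,Y)+O(H[Y])$. By the min–max principle, all but two of the numbers $1/\omega$ are uniformly bounded. Up to factors $1+o(1)$ and bounded additive errors, these two are the eigenvalues of

$$\begin{pmatrix}N_*/H_*&\sqrt{M/H_*}\\ \sqrt{M/H_*}&0\end{pmatrix},\qquad M=\sup_Y\frac{N(X_*,Y)^2}{H[Y]}\le CR_c.\tag{26}$$

In case A the negative eigenvalue has modulus at most $M/N_*\le C$. Thus $\omega_G$ is the only frequency that tends to zero.

In case B we need the limit of $M/R_c$. Normalize $H[Y]=R_c$. By Eqs. (19)–(21) and (25), the region $|x|>L$ contributes at most $Ce^{-L/12}+o(1)$ to $N(X_*,Y)/R_c$. On $|x|\le L$ we have $u/R_c,v/R_c\to S^2$, $k/R_c\to\kappa_\infty S^3$ and $\xi_*,\eta_*\to1$.

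Taking a weak limit $\chi$ of $\xi-\eta$ and using $\xi'^2+\eta'^2\ge(\xi'-\eta')^2/2$ bounds $M/R_c$ from above. The trial pairs $\xi=-\eta=\chi/2$, with $\chi$ of compact support, give the matching bound from below. Therefore

$$\frac M{8R_c}\to\mu=\frac18\sup_\chi\frac{\big(\int S^2\chi\,dx\big)^2}{\int\big(\frac12S^2\chi'^2+\kappa_\infty S^3\chi^2\big)dx}.\tag{27}$$

The off-diagonal entry in Eq. (26) is now $\asymp1/\delta$. Replacing $N_*$ by $8$ changes the diagonal entry only by $O(|\ln\delta|)$. This multiplies the positive eigenvalue by $1+o(1)$, and also the negative one, because their product is unchanged. Both diverge, the smaller in modulus as $\min(R_c,1/\delta)$. Exactly two frequencies therefore tend to zero, and they are asymptotic to the roots of $\mu R_c\omega^2+\omega=\Omega$.

To evaluate $\mu$ we introduce

$$G(x)=\cosh x\int_x^\infty\Big(S^2-\frac4\pi S^3\Big)dx',\qquad J=\int_{-\infty}^\infty G^2dx.$$

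Then $\int S^2\chi=\frac4\pi\int S^3\chi+\int SG\chi'$. The choice $\chi=1$ and the Cauchy–Schwarz inequality give, respectively,

$$\frac1{\pi\kappa_\infty}\le\mu\le\frac1{\pi\kappa_\infty}+\frac J4.\tag{28}$$

With $T=\tanh x$ one has $SG=\frac2\pi(\arcsin T+ST)-T$. Integration by parts gives

$$\frac J2=\int_0^\infty SG\,\Big[T-\frac4\pi ST+x\Big(S^2-\frac4\pi S^3\Big)\Big]dx.$$

The three terms equal $\frac32-2\ln2$, $\ 1-\frac{32}{3\pi^2}$ and $2\ln2-1+\frac{14/3-7\zeta(3)}{\pi^2}$. The last uses $\int_0^\infty xS\arcsin T\,dx=\frac74\zeta(3)$. Hence $J=3-[12+14\zeta(3)]/\pi^2\approx0.0790$.

**The restoring force.** It remains to express $\Omega$ through the dot parameters. In the first line of Eq. (17), fix the distance from the edge, let $R\to\infty$, and then let that distance grow. Comparison with Eq. (15) gives $B_II_1(R)\to2z_e$.

The same procedure at the skyrmion gives $B_KK_1(R_c)\to2\Gamma$. In case B, $z\to e^{-x}$ and $\Gamma=1$. In case A, $\Gamma=K_1(R_c)\lim_{r\to\infty}z/K_1$, evaluated for the film skyrmion, and it depends only on $\kappa_\infty$. Thus

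$$\Omega\sim\frac{\Gamma z_e}{K_1(R_c)\,I_1(R)}.\tag{29}$$

In case B there is a second expression. With $g=\nu-s$, integration of Eq. (5) gives the exact relation

$$r_0\tau^2+\int_0^{r_0}g^2dr=2\pi\kappa-4+\int_0^{r_0}\frac{s^2}{r^2}dr.\tag{30}$$

By Eq. (21) and dominated convergence, the last integral is $[2+o(1)]/R_c^2$. This proves $\kappa_\infty\ge2/\pi$.

Equation (2) gives $(rg)'=c\,rg-\sigma$, where $\sigma=s+sc/r-2\kappa s^2$. We integrate outward from the origin for $r<R_c$, where $c<0$, and inward from $r_0$ for $r>R_c$, where $c>0$:

$$rg=-\int_0^r\sigma e^{\int_{r'}^rc}\,dr'\quad(r<R_c),\qquad rg=r_0\tau e^{-\int_r^{r_0}c}+\int_r^{r_0}\sigma e^{-\int_r^{r'}c}\,dr'\quad(r>R_c).$$

The part of $g$ proportional to $\tau$ has $L^2$ norm $O(\tau)$. By Eq. (21), the rest is bounded by $Ce^{-|x|/13}/R_c$. For $\kappa_\infty=2/\pi$ this rest, multiplied by $R_c$, converges to $G(x)$. Since $r_0\to\infty$, we then have $\int g^2dr=[J+o(1)]/R_c^2+o(r_0\tau^2)$. Equations (18) and (30) give

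$$[1+o(1)]\,\Omega=\frac{\pi\kappa-2}4+\frac{c_*+o(1)}{R_c^2},\qquad c_*=\frac{2-J}8=\frac18\Big[\frac{12+14\zeta(3)}{\pi^2}-1\Big]\approx0.2401.\tag{31}$$

For $\kappa_\infty>2/\pi$ the formula remains true because its first term dominates.

**Bounds on $\Gamma$.** Here $\theta$ is the film skyrmion, so $\kappa<2/\pi$. Put $n=1-c-\kappa b$ and $\hat c=(1+\kappa^2)c$. Equations (4) and (6) give

$$z''+\frac{z'}r-\Big(1+\frac1{r^2}\Big)z=-\frac{2z(p-\kappa b)}{1+c},\qquad [r^2(p-\kappa b)]'=r(1+c)\,n,$$

$$n'=\Big(\frac s\kappa-\frac{1-c}r\Big)n+\frac s\kappa\Big\{\hat c-1-\frac{2\kappa z}r(\hat c+\kappa^2)\Big\}.$$

The brace is negative for $-\kappa^2\le\hat c\le1$. On each of the two other ranges, $(z/r)(\hat c+\kappa^2)/(\hat c-1)$ is positive and decreasing. The brace therefore has the sign sequence $+,-,+$. Since $n(0)=2$ and $n<0$ in the tail, $n$ changes sign exactly once.

Thus $r^2(p-\kappa b)$ rises from zero and falls back to zero, so $p>\kappa b$. The Wronskian $r(K_1z'-zK_1')$ then decreases to zero, which shows that $z/K_1$ increases. Equivalently $\psi=y_1-y>0$, where $y_1=-rK_1'/K_1$. Note that $\ln\Gamma=\int_{R_c}^\infty\psi\,dr/r$.

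For $r\ge R_c$, integrating Eq. (5) to infinity gives

$$r(\nu^2-s^2)\ge2[1-c-\kappa(\theta-sc)]\ge0.$$

Together with $b>0$, this yields $y\ge\max(1,r)$. Further, $y_1'=(y_1^2-1-r^2)/r\ge0$, since a negative value would persist and contradict $y_1\sim r$. Equation (6) then gives $(s^2\psi)'\ge-2\kappa s^3$. Using $\nu\ge s$ we obtain $s^2\psi\le\kappa(\theta-sc)$.

Finally, $dr/r=-d\theta/(sy)$, and $\int_0^{\pi/2}(\theta-sc)s^{-3}d\theta$ equals Catalan's constant plus $\frac12$, which is less than $1.42$. Hence

$$1<\Gamma<\exp\frac{1.42\,\kappa}{\max(1,R_c)}.\tag{32}$$

**The gyrotropic frequency.** Collecting Eqs. (24)–(29), the gyrotropic frequency of any skyrmion state of a large dot is asymptotic to the positive root of

$$\mu R_c\,\omega^2+\omega=\frac{\Gamma z_e}{K_1(R_c)\,I_1(R)}.\tag{33}$$

The inertial term is negligible in case A. For fixed $\kappa\ge2/\pi$, Eq. (31) bounds $\Omega$ from below by a multiple of $R^{-2}$. Then $R-R_c=O(\ln R)$ by Eq. (29), so $R_c\sim R$. For a given material we arrive at

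$$\boxed{\ \omega_G\sim\begin{cases}\dfrac{\Gamma z_e}{K_1(R_c)}\,\sqrt{2\pi R}\;e^{-R},&0<\kappa<2/\pi,\\[3mm] \dfrac{c_*}{R^2},&\kappa=2/\pi,\\[3mm] \sqrt{\dfrac{\pi\kappa-2}{4\mu R}},&2/\pi<\kappa<1.\end{cases}\ }\tag{34}$$

## III. Results and Discussion

Equation (33) expresses the frequency through the same quantities as the rigid formula of Ref. [3]: the skyrmion radius, the dot radius and the material parameters. Its relative error tends to zero in large dots, also when $D$ approaches $D_c$ as $R$ grows. Equation (28) fixes the mass coefficient $\mu$ to within 7%. By Eq. (32), the factor $\Gamma$ lies between 1 and 2.5 and tends to 1 both for weak DMI and for large skyrmions. For a finite dot satisfying Eq. (11), the bounds (14) require only the static profile.

Below $D_c$ the frequency is proportional to the product of the skyrmion tail amplitude and the edge tail amplitude. This agrees with the overlap picture of Ref. [6], and Eq. (24) makes it exact up to an exponentially small relative error. The motion is far from rigid: the trial pair that attains the asymptotic frequency displaces the texture inside the circle $r=r_0$ and leaves the tilted edge at rest. For $K_e>0$ and bounded $R_c$, the formula of Ref. [3] becomes negative at large $R$ and predicts expulsion of the skyrmion. The true restoring force is positive. None of the three laws in Eq. (34) is proportional to $1/R$.

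At $D=D_c$ the anisotropy drops out of the result. In dimensional units,

$$\omega_G\sim\frac14\Big[\frac{12+14\zeta(3)}{\pi^2}-1\Big]\frac{\gamma A}{M_sR^2}\approx0.480\,\frac{\gamma A}{M_sR^2}.$$

Equating Eqs. (29) and (31) also locates the wall, at $R-R_c=3\ln R+\ln(2z_e/c_*)+o(1)$ in reduced units. Because of this logarithm, $R_c/R$ approaches one slowly, and the forms containing $R_c$ are preferable for dots of moderate size. As a check, setting $\Omega=0$ in Eq. (31) gives $\kappa\approx2/\pi-0.3057/R_c^2$. This is the relation found for infinite films in Ref. [10].

The calculation also bears on the number of gyrotropic modes, on which Refs. [3] and [16] differ. For fixed $D<D_c$, exactly one mode with azimuthal index $\pm1$ softens as the dot grows, and all others stay above a fixed frequency. For $D\ge D_c$ exactly one more softens. It rotates in the opposite sense and corresponds to the negative root of Eq. (33),

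$$|\omega_-|\sim\omega_G+\frac1{\mu R_c}.$$

The inertial form of Eq. (33) was obtained for bubbles in Ref. [8], and the $1/R_c$ law for infinite films in Ref. [9]. Here both follow from the Landau–Lifshitz equation in the dot, with the asymptotically exact mass and stiffness.

The edge tilt is essential for confinement. For any regular solution of Eq. (2), inserting $(F_+,F_-)=(a,b)$ in the second variation gives

$$H=R(aa'+bb')\big|_{r=R}=2\Big[\kappa^2s^2-\kappa Rsc-\Big(\kappa c+\frac sR\Big)^2\Big]_{r=R}.$$

This is the translation test of Casten and Holland and of Matano [17]. The result is negative for $0\le\theta(R)\le\pi/4$. Profiles that end in this range are therefore not energy minima, which motivates our definition of a skyrmion state.

The anisotropy enters this expression only through the term $\kappa Rsc$. At $D=0$ we thus have $H=-2s^2/R^2$ for either sign of $K_e$, and $s(R)\neq0$ for a nonuniform solution. The stabilization without DMI by face charges alone, found in Ref. [3] for $K_e<0$, is consequently an artifact of the ansatz.

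Three limitations should be kept in mind.

- We treated only azimuthal index $\pm1$ and make no claim about stability against other harmonics. For $D>D_c$ the negative wall energy is expected to distort the circular shape in sufficiently large dots. The last line of Eq. (34) refers to the circular state.
- The bounds (14) are shown to be asymptotically sharp only below $D_c$.
- Equation (1) omits nonlocal magnetostatic fields and pinning. In a real dot these can exceed the exponentially small edge force once $R-R_c$ is many wall widths.

## IV. Conclusion

We calculated the gyrotropic frequency of Néel and Bloch skyrmions in ultrathin circular dots without the rigid approximation. The positivity of the two circular components of the translation mode, and of their coupling, gives two-sided bounds on the frequency in terms of the static profile. In large dots the frequency obeys an inertial Thiele equation whose coefficients we derived. It falls exponentially with the dot radius below the critical DMI, as $R^{-2}$ with a closed-form coefficient at the critical value, and as $R^{-1/2}$ above it. Measurements on a series of dots of different radii could distinguish these laws from the rigid-model prediction.
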